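# Doubly stochastic quantum majorization in large samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubly stochastic matrices have two quantum counterparts: unital channels, and unitary interactions with a maximally mixed bath. We give conditions under which either class converts many copies of one tuple of quantum states exactly into many copies of another. The states need not commute and their number is arbitrary. It suffices that the Rényi entropies and the Schatten norms $\|\rho_j^a\rho_k^b\|_p$ of *pairs* of states be strictly ordered. Unital channels require the exponents $p\ge1$, and unitary interactions also require $p<1$. The non-strict inequalities are necessary. Up to arbitrarily small perturbations of the states, they characterize catalytic conversion for all tuples.

The exponents $p<1$ yield new second laws of thermodynamics. These are additive free energies that no thermal operation increases, although Gibbs-preserving, time-covariant channels can increase them. Catalysts therefore do not close the gap between these two models. In dimension $2m+1$ we exhibit a conversion that is free in the second model and costs $k_BT\log m$ of work per copy in the first, whatever the catalyst.

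## 1. Introduction

A finite statistical experiment is a tuple of probability vectors. It majorizes a second experiment if one stochastic matrix maps the first tuple to the second. Farooq, Fritz, Haapasalo and Tomamichel [1], extending Mu *et al.* [2], showed that multivariate Rényi divergences govern this relation in large samples and in the catalytic regime. They left the case of noncommuting states open. Explicit criteria have since been found for special pairs of states under arbitrary channels, namely pairs with pure blocks [3] and commuting inputs [4].

In thermodynamics the map must also preserve equilibrium, which for a trivial Hamiltonian makes it doubly stochastic. By Birkhoff's theorem, every doubly stochastic matrix is a mixture of permutations. The quantum analogue fails, since a unital channel need not be a mixture of unitaries [5]. Haagerup and Musat [6] showed that tensor powers do not repair this, refuting a conjecture from [7]. These results concern entire channels. On a single state the two classes have the same power [8], and large-sample and catalytic conversion are governed by Rényi entropies [9, 10]. For tuples of noncommuting states we know of no such criterion for either class.

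The same distinction appears at finite temperature. *Thermal operations* couple a system to a Gibbs bath by an energy-conserving unitary [11]. They preserve the Gibbs state and commute with time evolution, and it is common to keep only these two axioms [12]. The axiomatic class is strictly more powerful on one copy without a catalyst [13]. On the other hand, catalysts merge several smaller classes with thermal operations [14]. If the catalyst may become correlated with the system, free energy governs the conversion of suitably coherent states in both classes [15, 16]. To our knowledge it was open whether the gap survives catalysts that are returned exactly and uncorrelated, which is the setting of the second laws of Brandão *et al.* [17].

We treat both problems with the quantities
$$
\|\rho^a\tau^b\|_p,\qquad 0\le a,b\le\tfrac12,\quad 0<p\le\tfrac1{a+b}. \tag{1}
$$
For $p=1/(a+b)$ they are the $\alpha$-$z$ quantities of [18], which also appear in [3]. Our results can be summarized as follows.

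- **Majorization in large samples** (Theorem 8). Suppose the Rényi entropies of the states, and the norms (1) of all pairs, are strictly smaller for the input tuple than for the output tuple, limiting cases included. Then many copies convert exactly by a unitary interaction with a maximally mixed bath. For unital channels the range $p\ge1$ suffices. The non-strict inequalities are necessary.

- **Catalytic majorization** (Theorem 10, Corollary 11). If the input states have supports that pairwise intersect trivially, the non-strict inequalities are necessary and sufficient for catalytic conversion with arbitrarily small output error. If the input may also be perturbed, this holds for *all* tuples. The conditions that mixtures of unitaries impose beyond unital channels are exactly those with $p<1$.

- **Second laws beyond the axioms** (Theorems 13 and 14). For $0<\alpha<1$ and $t\in\mathbb R$, the quantity
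$$
\mathcal F_{\alpha,t}(\rho)=\frac{1}{\beta(\alpha-1)}\log\operatorname{tr}\left|\rho^{1/2}\gamma^{\frac{1-\alpha}{\alpha}}e^{-itH}\rho^{1/2}\right|^\alpha \tag{2}
$$
does not increase under catalytic thermal operations. For every $\alpha$, a Gibbs-preserving covariant channel can increase it by an arbitrarily large amount. Hence no family of monotones of the axiomatic class is a complete set of second laws for thermal operations.

The closest earlier result on the last point is by Alexander [19], who finds Gibbs-preserving covariant channels that need much free energy to implement. Our bound concerns the conversion of one state by any protocol, is additive over copies, and allows any catalyst.

We do not use preordered semirings. We construct the channel from its Gram matrix, as is standard for pure states [20], after a spectral decomposition in the spirit of Hayashi's pinching [21].

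Section 2 fixes notation and Section 3 proves the majorization theorems. Section 4 treats thermal operations, and Section 5 states what remains open. Appendix A contains a large deviation estimate.

## 2. Preliminaries

### 2.1. Basic notation

All spaces are finite-dimensional and logarithms are natural. We write $\|X\|_p=(\operatorname{tr}|X|^p)^{1/p}$, and $\|X\|_\infty$ for the operator norm. Hölder's inequality holds for all positive exponents. For $p<1$ we have $\|X+Y\|_p^p\le\|X\|_p^p+\|Y\|_p^p$ [22]. For $X\ge0$, the power $X^0$ is the support projection, and negative powers are taken on the support.

The Rényi entropies $H_\alpha(\rho)=\frac1{1-\alpha}\log\operatorname{tr}\rho^\alpha$ are extended by continuity to $\alpha\in[0,\infty]$.

For $X,Y\ge0$ of equal trace, $X$ *majorizes* $Y$ if $\operatorname{tr}(X-t)_+\ge\operatorname{tr}(Y-t)_+$ for all $t>0$. By the Schur–Horn theorem, there is then an operator on the space of $Y$ that has the nonzero eigenvalues of $X$ and the same diagonal as $Y$ in a given eigenbasis of $Y$.

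Bold letters denote tuples $\boldsymbol\rho=(\rho_1,\dots,\rho_d)$ of states, with $d\ge2$. Channels and tensor products act on tuples componentwise. A tuple is *transversal* if the supports of any two of its states intersect trivially, that is, $\|\rho_j^0\rho_k^0\|_\infty<1$ for $j\ne k$.

### 2.2. Operations and a concavity theorem

**Definition 1** (thermal and noisy operations). Fix $\beta>0$. A system with Hamiltonian $H$ has Gibbs state $\gamma=e^{-\beta H}/\operatorname{tr}e^{-\beta H}$. A *thermal operation* is a channel
$$
T(X)=\operatorname{tr}_B\,U(X\otimes\gamma_B)U^*,
$$
where the unitary $U$ commutes with $H\otimes1+1\otimes H_B$. If $H$ and $H_B$ vanish, $T$ is a *noisy operation* [23].

A channel is *unital* if $T(1)=1$, *Gibbs-preserving* if $T(\gamma)=\gamma$, and *covariant* if it commutes with conjugation by every $e^{-itH}$. Thermal operations are Gibbs-preserving and covariant.

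**Definition 2** (catalysis). A *catalyst* is a tuple $\boldsymbol\omega$ with $\omega_j\omega_k\ne0$ for all $j,k$. A class of channels converts $\boldsymbol\rho$ to $\boldsymbol\sigma$ *catalytically* if some member maps $\boldsymbol\rho\otimes\boldsymbol\omega$ to $\boldsymbol\sigma\otimes\boldsymbol\omega$ for some catalyst. It does so *asymptotically catalytically* if it catalytically converts $\boldsymbol\rho$ to tuples on the same space that are arbitrarily close to $\boldsymbol\sigma$. The same terms apply to single states.

**Theorem 3** (Hiai [24]; see also [25, Theorem 1.1]). *Let $0<a,b\le\frac12$ and $0<p\le1/(a+b)$, and let $\Gamma$ be invertible. Then $(X,Y)\mapsto\|X^a\Gamma Y^b\|_p^p$ is jointly concave.*

The references state this for positive definite matrices. It extends to positive semidefinite ones by continuity.

## 3. Doubly stochastic majorization

It is convenient to use $r=1/p$ as a parameter. Define the sets
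$$
\Lambda_{\rm n}=\{(a,b,r): 0\le a,b\le\tfrac12,\ a+b\le r\le\infty\},\qquad \Lambda_{\rm u}=\{(a,b,r)\in\Lambda_{\rm n}:r\le1\}.
$$
For $\lambda=(a,b,r)$ define the *overlap*
$$
O_\lambda(\rho,\tau)=\frac1{1+r}\log\|\rho^a\tau^b\|_{1/r}\quad(r<\infty),\qquad O_{(a,b,\infty)}(\rho,\tau)=\log\operatorname{rank}(\rho\tau).
$$
It is additive under tensor products, and equals $-\infty$ exactly when $\rho\tau=0$. Otherwise it is continuous in $\lambda$ on the compact set $\Lambda_{\rm n}$, because $\rho^a\tau^b$ is continuous in $(a,b)$ and has constant rank. We call $\lambda$ *regular* if $a,b>0$ and $r<\infty$. Regular parameters are dense in both sets, and for them $\|\rho^a\tau^b\|_{1/r}$ is continuous in the states.

### 3.1. Monotones

A *cell* $C$ of a pair $(\rho,\tau)$ on a space $A$ consists of two isometries $E,F:\mathbb C^m\to A$ and numbers $c,u,v>0$ such that
$$
\rho E=uE,\qquad \tau F=vF,\qquad E^*F=c\,1_m .
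$$
Tensor products of cells are cells, and their parameters multiply. Put
$$
\ell_\lambda(C)=\frac{\log c+a\log u+b\log v+r\log m}{1+r},
$$
read as $\log m$ when $r=\infty$.

**Lemma 4.** *Let $\rho\tau\neq0$ and $D=\dim A$. For every $n$ there is a family $\mathcal C_n$ of at most $(n+1)^{D^2+2D}$ cells of $(\rho^{\otimes n},\tau^{\otimes n})$ with*
$$
(\rho^0\tau^0)^{\otimes n}=\sum_{\mathcal C_n}c\,EF^*. \tag{3}
$$
*For every $\lambda\in\Lambda_{\rm n}$ and every cell $C$ of $(\rho^{\otimes n},\tau^{\otimes n})$,*
$$
\ell_\lambda(C)\le nO_\lambda(\rho,\tau)\le\max_{\mathcal C_n}\ell_\lambda+\log|\mathcal C_n|. \tag{4}
$$

*Proof.* Let $P_u$ and $Q_v$ be the spectral projections of $\rho^{\otimes n}$ and $\tau^{\otimes n}$ for nonzero eigenvalues. There are at most $(n+1)^{2D}$ pairs $(u,v)$. The operator $Q_vP_uQ_v$ commutes with permutations of the copies. It thus lies in an algebra of dimension at most $(n+1)^{D^2}$, and has at most that many distinct eigenvalues. Grouping the singular value decomposition of $P_uQ_v$ by singular value writes it as a sum of terms $cEF^*$, each coming from a cell. Summing over $(u,v)$ gives (3).

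For any cell, $E^*(\rho^a\tau^b)^{\otimes n}F=cu^av^b1_m$, which gives the first inequality in (4). By (3),
$$
(\rho^a\tau^b)^{\otimes n}=\sum_{\mathcal C_n}cu^av^bEF^* .
$$
The $\frac1r$-norm of this sum is at most $|\mathcal C_n|^{\max\{1,r\}}\max cu^av^bm^r$, and its rank is at most $|\mathcal C_n|\max m$. This gives the second inequality. ∎

We prove monotonicity under noisy operations directly at finite temperature.

**Proposition 5.** *Let $T$ be a thermal operation, $0<a,b\le\frac12$, $s\ge0$ and $p=1/(a+b+s)$. For all states $\rho,\tau$,*
$$
\|\rho^a\gamma^s\tau^b\|_p\le\|T(\rho)^a\gamma^sT(\tau)^b\|_p .
$$
*Noisy operations and mixtures of unitaries do not decrease $O_\lambda$ for any $\lambda\in\Lambda_{\rm n}$.*

*Proof.* Write $f(X,Y)=\|X^a\gamma^sY^b\|_p^p$. Let $\tilde f$ be the same function on system and bath, with $\gamma\otimes\gamma_B$ in place of $\gamma$. Since $\operatorname{tr}\gamma_B^{(a+b+s)p}=1$,
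$$
\tilde f(\rho\otimes\gamma_B,\tau\otimes\gamma_B)=f(\rho,\tau).
$$
The function $\tilde f$ is concave by Theorem 3. It is invariant under joint conjugation by unitaries that commute with $\gamma\otimes\gamma_B$. It therefore does not decrease if we apply $U$ and then dephase the bath in an eigenbasis of $H_B$. This produces operators $\bigoplus_iX_i$ and $\bigoplus_iY_i$ with $\sum X_i=T(\rho)$ and $\sum Y_i=T(\tau)$.

Let $g_i$ be the eigenvalues of $\gamma_B$. As $f$ is concave and homogeneous of degree $1-sp$,
$$
f(\rho,\tau)\le\sum_ig_i^{sp}f(X_i,Y_i)=\sum_ig_i\,f(X_i/g_i,Y_i/g_i)\le f(T(\rho),T(\tau)).
$$
Taking $H=0$ gives the claim on noisy operations for regular $\lambda$. For mixtures of unitaries it is immediate from Theorem 3. The other parameters follow by continuity. ∎

For two cells $C,C'$, with primes marking the parameters of $C'$, put
$$
x=\min\Big\{1,\frac{u'm'}{um},\frac{m'}m\Big\},\qquad y=\min\Big\{1,\frac{v'm'}{vm},\frac{m'}m\Big\}.
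$$
The points of $\Lambda_{\rm u}$ are those with $r=(a+h)+(b+h')$, where $a,b,h,h'\ge0$ and $a+h,\,b+h'\le\frac12$. Minimizing separately over $(a,h)$ and $(b,h')$ gives
$$
\frac{c'}{c}\sqrt{xy}=\min_{\lambda\in\Lambda_{\rm u}}\exp\big[(1+r)(\ell_\lambda(C')-\ell_\lambda(C))\big]. \tag{5}
$$

**Proposition 6.** *Unital channels do not decrease $O_\lambda$ for $\lambda\in\Lambda_{\rm u}$, nor $H_\alpha$ for $\alpha\in[0,\infty]$.*

*Proof.* The second claim holds because $\rho$ majorizes $T(\rho)$ [8]. For the first, assume $\rho\tau\ne0$ and put $\rho'=T(\rho)$, $\tau'=T(\tau)$. Let $V$ be a Stinespring isometry of $T^{\otimes n}$, and let $C$ be a cell of $(\rho^{\otimes n},\tau^{\otimes n})$.

The operator $T^{\otimes n}(EE^*)$ has trace $m$ and is bounded above by both $\rho'^{\otimes n}/u$ and $1$. The same holds for $F$, with $\tau'$ and $v$. In particular, $VE$ and $VF$ map into the supports of $\rho'^{\otimes n}\otimes1$ and $\tau'^{\otimes n}\otimes1$. Using (3) for the output pair,
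$$
cm=\operatorname{tr}(VE)^*VF=\sum_{\mathcal C_n'}c'\operatorname{tr}\big[\big((E'^*\otimes1)VE\big)^*(F'^*\otimes1)VF\big].
$$
Thus the sum is nonempty and $\rho'\tau'\neq0$. The three properties above give
$$
\|(E'^*\otimes1)VE\|_2^2=\operatorname{tr}E'^*\,T^{\otimes n}(EE^*)\,E'\le mx,
$$
and the corresponding bound for $F$ is $my$. By Cauchy–Schwarz, some $C'$ satisfies $c\le|\mathcal C_n'|\,c'\sqrt{xy}$. By (5) and (4),
$$
\ell_\lambda(C)\le nO_\lambda(\rho',\tau')+\log|\mathcal C'_n|.
$$
Maximize over $C\in\mathcal C_n$, use (4), divide by $n$ and let $n\to\infty$. ∎

### 3.2. Sufficient conditions for large-sample and catalytic majorization

Strict inequalities allow every input cell to be matched with an output cell that is exponentially better.

**Lemma 7.** *Let $\Lambda\in\{\Lambda_{\rm n},\Lambda_{\rm u}\}$ and $\rho\tau\ne0$. Suppose $O_\lambda(\rho,\tau)<O_\lambda(\rho',\tau')$ for all $\lambda\in\Lambda$. Then there is $\varepsilon>0$ such that, for all large $n$, every cell $C$ of $(\rho^{\otimes n},\tau^{\otimes n})$ admits a cell $C'$ of $(\rho'^{\otimes n},\tau'^{\otimes n})$ with*
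$$
c\le e^{-\varepsilon n}c'\sqrt{xy}.
$$
*If $\Lambda=\Lambda_{\rm n}$, then also $m\le e^{-\varepsilon n}m'$.*

*Proof.* By compactness, the gap in the hypothesis is at least $3\varepsilon$ for some $\varepsilon>0$. Choose $n_0$ with $\log|\mathcal C'_{n_0}|\le\varepsilon n_0$. Assign to a cell of an $n$-th tensor power the vector $\frac1n(\log c,\log u,\log v,\log m)$, and let $\mathcal T$ be the convex hull of the vectors of the cells in $\mathcal C_{n_0}'$.

Regard $\ell_\lambda$ as the linear functional $(1,a,b,r)/(1+r)$. For $\lambda\in\Lambda$ these functionals form a compact convex set, being a section of a closed convex cone. If $\mathbf s$ is the vector of $C$, then (4) gives
$$
\min_{\lambda\in\Lambda}\max_{\mathbf t\in\mathcal T}\ell_\lambda(\mathbf t-\mathbf s)\ge2\varepsilon .
$$
By the minimax theorem, a single $\mathbf t\in\mathcal T$ works for all $\lambda$.

Take the tensor product of $\lfloor n/n_0\rfloor$ cells from $\mathcal C'_{n_0}$, in proportions approximating $\mathbf t$, and use a fixed one-copy cell for each remaining copy. The vector of the resulting cell $C'$ is within $O(1/n)$ of $\mathbf t$, uniformly in $\mathbf t$. For large $n$ we get $\ell_\lambda(C')-\ell_\lambda(C)\ge\varepsilon n$ on all of $\Lambda$. The first claim follows from (5), and the second is the case $r=\infty$. ∎

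**Theorem 8.** *Let $\boldsymbol\rho,\boldsymbol\sigma$ be $d$-tuples of states on $A$, and let $\Lambda\in\{\Lambda_{\rm n},\Lambda_{\rm u}\}$. Suppose that*
$$
H_\alpha(\rho_k)<H_\alpha(\sigma_k)\qquad\text{for all }k\text{ and }\alpha\in[0,\infty], \tag{6}
$$
$$
O_\lambda(\rho_j,\rho_k)<O_\lambda(\sigma_j,\sigma_k)\qquad\text{for all }\lambda\in\Lambda\text{ and all }j<k\text{ with }\rho_j\rho_k\ne0. \tag{7}
$$
*Then for all sufficiently large $n$ there is a channel $T_n$ with $T_n(\rho_k^{\otimes n})=\sigma_k^{\otimes n}$ for every $k$. It can be taken to be a noisy operation if $\Lambda=\Lambda_{\rm n}$, and unital if $\Lambda=\Lambda_{\rm u}$. Conversely, if such a channel exists for some $n$, then (6) and (7) hold non-strictly.*

Condition (7) at $\lambda=(0,0,0)$ forces $\boldsymbol\rho$ to be transversal. This is why pairs suffice here, while [1] needs functions of all $d$ vectors: commuting states are transversal only if they are orthogonal.

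*Proof.* The converse follows from additivity and Propositions 5 and 6.

For the direct part write $\mathcal A=A^{\otimes n}$, $R_k=\rho_k^{\otimes n}$, $S_k=\sigma_k^{\otimes n}$ and $P_k=R_k^0$. For each pair $j<k$ with $\rho_j\rho_k\neq0$, decompose $P_jP_k$ by (3). Match each cell $C$ with a cell $C'$ of $(S_j,S_k)$ by Lemma 7, using one $\varepsilon$ for all pairs. Let $\eta$ be $e^{-\varepsilon n}$ times the total number of cells. Then $\eta\to0$, and we assume $\eta\le1/(4d)$. Choose a bath dimension $N=4dM$, with $M$ divisible by every $m'$, and put $X_k=R_k\otimes1_N/N$.

*Step 1: reproducing the overlaps.* Fix a cell $C$ of the pair $(j,k)$. Put $N'=Nm/m'$ and choose a unitary $J:\mathbb C^m\otimes\mathbb C^N\to\mathbb C^{m'}\otimes\mathbb C^{N'}$. With $\xi=c/(c'\sqrt{xy})\le e^{-\varepsilon n}$, define maps $\mathcal A\otimes\mathbb C^N\to\mathcal A\otimes\mathbb C^{N'}$ by
$$
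K=\sqrt{\xi x}\,(E'\otimes1)J(E^*\otimes1),\qquad L=\sqrt{\xi y}\,(F'\otimes1)J(F^*\otimes1).
$$
Then $K^*L=c\,EF^*\otimes1_N$. The three terms in the definition of $x$ give, in turn,
$$
K^*K\le\xi P_j\otimes1,\qquad \operatorname{tr}_{N'}KX_jK^*=\xi x\frac{um}{m'}E'E'^*\le\xi S_j,\qquad \tfrac1N\operatorname{tr}_{N'}KK^*=\xi x\frac m{m'}E'E'^*\le\xi1 .
$$
The same bounds hold for $L$ with index $k$.

Let $\mathcal E_0$ be the direct sum of the spaces $\mathbb C^{N'}$ over all cells of all pairs. Define $W_k:\mathcal A\otimes\mathbb C^N\to\mathcal A\otimes\mathcal E_0$ summand by summand. It is $K$ if $k$ is the first index of the pair, $L$ if $k$ is the second, and $0$ otherwise. By (3),
$$
W_j^*W_k=P_jP_k\otimes1_N\qquad(j\ne k), \tag{8}
$$
and summing the bounds gives
$$
W_k^*W_k\le\eta P_k\otimes1,\qquad\operatorname{tr}_{\mathcal E_0}W_kX_kW_k^*\le\eta S_k,\qquad\tfrac1N\operatorname{tr}_{\mathcal E_0}W_kW_k^*\le\eta1. \tag{9}
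$$

*Step 2: the remaining weight.* The operators
$$
G_k=X_k^{1/2}(1-W_k^*W_k)X_k^{1/2},\qquad Y_k=S_k-\operatorname{tr}_{\mathcal E_0}W_kX_kW_k^*
$$
have equal traces. By (9), $\frac12X_k\le G_k\le X_k$ and $\frac12S_k\le Y_k\le S_k$. By (6) and Lemma 16 in the appendix, $G_k$ majorizes $Y_k\otimes1_M/M$ for large $n$.

The Schur–Horn theorem now provides a map $Z_k:\mathcal A\otimes\mathbb C^N\to\mathcal A\otimes\mathbb C^M$ with two properties. First, $Z_k^*Z_k=G_k$. Second, $\operatorname{tr}_MZ_kZ_k^*$ has the same diagonal as $Y_k$ in a fixed eigenbasis of $Y_k$.

*Step 3: a common isometry.* Let $\mathcal E=\mathcal E_0\oplus\mathcal E_1\oplus\dots\oplus\mathcal E_d$, with $\mathcal E_k=\mathbb C^M$ for $k\geq1$. Define $V_k:\mathcal A\otimes\mathbb C^N\to\mathcal A\otimes\mathcal E$ to be $W_k$ in the summand $\mathcal E_0$, to be $Z_kX_k^{-1/2}$ in the summand $\mathcal E_k$, and to be zero elsewhere. By (8) and the definition of $G_k$,
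$$
V_j^*V_k=P_jP_k\otimes1_N\qquad\text{for all }j,k,\text{ including }j=k.
$$
Let $\Pi$ project onto the span of the ranges of the $P_k$. The map $\sum_k(P_k\otimes1)\phi_k\mapsto\sum_kV_k\phi_k$ preserves inner products. It therefore defines an isometry $V$ on the range of $\Pi\otimes1_N$, with $V(P_k\otimes1)=V_k$.

Define a channel $T_0$ on operators supported in $\Pi$ as follows. Attach the bath $1_N/N$ and apply $V$. On each summand $\mathcal E_k$ with $k\ge1$, dephase $\mathcal A$ in the eigenbasis of $Y_k$. Finally discard $\mathcal E$. The dephasing is performed by a controlled phase unitary and a second maximally mixed bath of dimension $\dim\mathcal A$, as in [26]. We obtain
$$
T_0(R_k)=\operatorname{tr}_{\mathcal E_0}W_kX_kW_k^*+Y_k=S_k .
$$

*Step 4: the class of the channel.* If $\Lambda=\Lambda_{\rm n}$, each $N'$ is at most $e^{-\varepsilon n}N$, so $\dim\mathcal E\le\eta N+dM\le N$. We may regard $\mathcal E$ as a subspace of $\mathbb C^N$ and extend $V$ to a unitary on $\mathcal A\otimes\mathbb C^N$. This extends $T_0$ to a noisy operation.

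Now let $\Lambda=\Lambda_{\rm u}$. By (8) and (9), $\|P_jP_k\|_\infty\le\eta$ for $j\ne k$. The block matrix $(P_jP_k)_{j,k}$ on $\bigoplus_k\operatorname{ran}P_k$ is therefore at least $\frac12$. It has the same nonzero spectrum as $\sum_kP_k$, so $\Pi\le2\sum_kP_k$.

By (9), and since $Z_kX_k^{-1/2}$ is a contraction, $T_0(P_k)\le(\eta+M/N)1\le\frac1{2d}1$. Hence $T_0(\Pi)\le1$. The channel
$$
X\mapsto T_0(\Pi X\Pi)+\frac{\operatorname{tr}(1-\Pi)X}{\operatorname{tr}(1-\Pi)}\,\big(1-T_0(\Pi)\big)
$$
is unital and agrees with $T_0$ on every $R_k$. The second term is omitted if $\Pi=1$. ∎

**Remark 9.** If $\sigma_j\sigma_k\ne0$ for all $j,k$, large-sample conversion implies catalytic conversion by the construction of Duan *et al.* [27]. Take
$$
\omega_k=\frac1n\bigoplus_{l=0}^{n-1}\rho_k^{\otimes(n-1-l)}\otimes\sigma_k^{\otimes l}.
$$
Apply $T_n$ on the block $l=0$ of $\rho_k\otimes\omega_k$, then permute blocks and tensor factors. This stays within either class.

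A catalytic noisy operation can in turn be replaced by a catalytic mixture of unitaries. Add the bath to the catalyst, and after the interaction reset it to the maximally mixed state by random Weyl unitaries.

**Theorem 10.** *Let $\boldsymbol\rho,\boldsymbol\sigma$ be $d$-tuples on $A$, with $\boldsymbol\rho$ transversal. Consider either mixtures of unitaries or noisy operations with $\Lambda=\Lambda_{\rm n}$, or unital channels with $\Lambda=\Lambda_{\rm u}$. The following are equivalent:*

1. *The class converts $\boldsymbol\rho$ to $\boldsymbol\sigma$ asymptotically catalytically.*
2. *$H_\alpha(\rho_k)\le H_\alpha(\sigma_k)$ for all $k$ and $\alpha\in(0,\infty)$, and $O_\lambda(\rho_j,\rho_k)\le O_\lambda(\sigma_j,\sigma_k)$ for all $j<k$ and all regular $\lambda\in\Lambda$.*

*Proof.* The monotones are additive and finite on catalysts. Those in (2) are also continuous in the states. So (1) implies (2).

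Assume (2). By continuity in the parameters it extends to all $\alpha\in[0,\infty]$ and all $\lambda\in\Lambda$. Put $D=\dim A$ and $\sigma_k^\delta=(1-\delta)\sigma_k+\delta\,1/D$ with $0<\delta<1$. By Theorem 8 and Remark 9, it suffices to verify (6) and (7) for $\boldsymbol\sigma^\delta$.

Transversality makes every $\rho_k$ singular. This gives (6) when $\alpha=0$ or $\sigma_k=1/D$. In all other cases $H_\alpha(\sigma_k^\delta)>H_\alpha(\sigma_k)$.

As $\sigma_k^\delta$ is invertible, transversality also gives (7) for $r=0$ and $r=\infty$. For $0<r<\infty$ put $f(X,Y)=\|X^aY^b\|_{1/r}^{1/r}$. Hölder's inequality yields
$$
\|\rho_j^a\rho_k^b\|_{1/r}\le\|\rho_j^0\rho_k^0\|_{1/(r-a-b)}<D^{r-a-b},
$$
that is, $f(\rho_j,\rho_k)<f(1/D,1/D)$. By Theorem 3, extended by continuity to $a=0$ or $b=0$,
$$
f(\sigma_j^\delta,\sigma_k^\delta)\ge(1-\delta)f(\sigma_j,\sigma_k)+\delta f(1/D,1/D)>f(\rho_j,\rho_k).\qquad∎
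$$

Transversality can be dropped if the input may be perturbed as well.

**Corollary 11.** *Let $\boldsymbol\rho,\boldsymbol\sigma$ be arbitrary $d$-tuples on $A$, padded with zeros to $A\oplus A$. For each class in Theorem 10, condition (2) holds if and only if $(\boldsymbol\rho,\boldsymbol\sigma)$ is a limit of catalytically convertible pairs of tuples on $A\oplus A$.*

*Proof.* Necessity follows by continuity, as before. For sufficiency write $A\oplus A=A\otimes\mathbb C^2$, and choose distinct pure qubit states $\pi_k$ close to $|0\rangle\langle0|$. The tuple $(\rho_k\otimes\pi_k)_k$ is transversal. It has the same entropies as $\boldsymbol\rho$, and its overlaps are no larger. Apply Theorem 10. ∎

### 3.3. Case $d=2$: the failure of Birkhoff's theorem

The conditions with $r>1$ do not follow from the others. Let $m\ge2$ and $A=(\mathbb C^2\otimes\mathbb C^m)\oplus\mathbb C\phi$, and put $\Pi_l=|l\rangle\langle l|\otimes1_m$ for $l=0,1$. Let $T$ be the channel with Kraus operators
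$$
\sqrt{1-\tfrac1m}\,\Pi_0+\Pi_1,\qquad m^{-1/2}|\phi\rangle\langle0,i|,\qquad m^{-1/2}|0,i\rangle\langle\phi|\qquad(i=1,\dots,m). \tag{10}
$$
It is unital, and its Kraus operators commute with $\Pi_1$.

For $z\in(0,1]$ choose probabilities $q_0+q_1=1$ with $zq_1=(1-\frac1m)q_0$, and set
$$
\psi=\sqrt{q_0}|0\rangle+\sqrt{q_1}|1\rangle,\qquad\rho=|\psi\rangle\langle\psi|\otimes\frac{1_m}m,\qquad w=\frac{q_0}m .
$$
Then
$$
\sigma:=T(\rho)=|\psi'\rangle\langle\psi'|\otimes\frac{1_m}m+w|\phi\rangle\langle\phi|,\qquad\psi'=\sqrt{(1-\tfrac1m)q_0}\,|0\rangle+\sqrt{q_1}|1\rangle .
$$
The operator $\Gamma_z=1-(1+z)\Pi_1$ acts on the qubit as $\operatorname{diag}(1,-z)$. Its expectation is $w$ in $\psi$ and $0$ in $\psi'$. Hence, for every $r>0$,
$$
\|\rho^{1/2}\Gamma_z\rho^{1/2}\|_{1/r}=w\,m^{r-1},\qquad\|\sigma^{1/2}\Gamma_z\sigma^{1/2}\|_{1/r}=w. \tag{11}
$$
The channel has concentrated an overlap of rank $m$ into one of rank one.

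**Corollary 12.** *In dimension $5$ there are two pairs of states such that a unital channel converts the first to the second, while no noisy operation or mixture of unitaries does so, either in large samples or asymptotically catalytically.*

*Proof.* Take $m=2$ and $z=1$. Then $\Gamma_1$ is unitary and $T$ maps $(\rho,\Gamma_1\rho\Gamma_1)$ to $(\sigma,\Gamma_1\sigma\Gamma_1)$. By (11), this decreases $O_{(1/2,1/2,r)}$ for every $r\in(1,\infty)$. ∎

## 4. Thermal operations

A state with energy coherence supplies its own second state, namely its time translate.

**Theorem 13.** *Suppose thermal operations convert a state $\rho$ to $\sigma$ asymptotically catalytically. The catalyst may have any Hamiltonian and may be coherent. Then for all $0<a,b\le\frac12$, $s\ge0$ and $t\in\mathbb R$,*
$$
\|\rho^a\gamma^se^{-itH}\rho^b\|_{1/(a+b+s)}\le\|\sigma^a\gamma^se^{-itH}\sigma^b\|_{1/(a+b+s)}. \tag{12}
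$$
*In particular, the free energies (2) satisfy $\mathcal F_{\alpha,t}(\rho)\ge\mathcal F_{\alpha,t}(\sigma)$.*

*Proof.* Without a catalyst, apply Proposition 5 to $\rho$ and $e^{-itH}\rho e^{itH}$ and use covariance.

The norms are multiplicative, so a catalyst $\omega$ with Hamiltonian $H_C$ cancels wherever $\omega^ae^{-\zeta H_C}\omega^b\ne0$, with $\zeta=\beta s+it$. This function of $\zeta$ is entire and nonzero at $\zeta=0$, so its zeros are isolated. Continuity in $(s,t)$ gives (12) everywhere, and continuity in $\sigma$ removes the output error. The last claim is the case $a=b=\frac12$, $s=(1-\alpha)/\alpha$. ∎

At $t=0$, the quantity $\beta\mathcal F_{\alpha,0}$ is the sandwiched Rényi divergence from $\gamma$. For states commuting with $H$ it gives the laws of [17] with $0<\alpha<1$. We account for work with a battery that passes from an eigenstate of energy $W$ to one of energy $0$. This lowers every $\mathcal F_{\alpha,t}$ by $W$.

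**Theorem 14.** *Let $\beta,\Delta>0$, $m\ge2$ and $\alpha\in(0,1)$. There is a system of dimension $2m+1$ with energies $0$ and $\Delta$, and states $\rho,\sigma$, with the following properties.*

1. *A Gibbs-preserving covariant channel maps $\rho$ to $\sigma$.*
2. *$\mathcal F_{\alpha,\pi/\Delta}(\sigma)=\mathcal F_{\alpha,\pi/\Delta}(\rho)+\beta^{-1}\log m$.*
3. *For every $n$, converting $\rho^{\otimes n}$ to $\sigma^{\otimes n}$ asymptotically catalytically by thermal operations requires work $W\ge n\beta^{-1}\log m$.*
4. *A thermal operation converts $\rho$ to $\sigma$ given one pure $m$-level register with trivial Hamiltonian.*

The register in (4) has Landauer cost $\beta^{-1}\log m$ [11], so the bound in (3) is sharp.

*Proof.* Use the example of Section 3.3 with $H=\Delta\Pi_1$, $s=(1-\alpha)/\alpha$ and $z=e^{-\beta\Delta s}$. The channel (10) is unital and its Kraus operators commute with $H$, which gives (1).

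At $t=\pi/\Delta$, the operator $\gamma^se^{-itH}$ is a positive multiple of $\Gamma_z$. Equation (11) with $r=1+s$ gives (2). Additivity and Theorem 13, applied to the $n$ copies together with the battery, give (3).

For (4), let the register start in the basis state $|1\rangle$. The map
$$
|1,i\rangle|1\rangle\mapsto|1,i\rangle|1\rangle,\qquad|0,i\rangle|1\rangle\mapsto\sqrt{1-\tfrac1m}\,|0,i\rangle|1\rangle+m^{-1/2}|\phi\rangle|i\rangle
$$
is an energy-conserving isometry, so it extends to an energy-conserving unitary. Apply it, give $\phi$ a random sign, and discard the register. The result is $\sigma$. ∎

The separation is not caused by singular states. Mixing both $\rho$ and $\sigma$ with the same small amount of $\gamma$ preserves (1) and changes (2) arbitrarily little.

For tuples that commute with the Hamiltonian, the inequalities of Proposition 5 complete the second laws and describe the gap exactly. Below, $D_\alpha$ is the classical Rényi divergence and catalysts have trivial Hamiltonian.

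**Corollary 15.** *Suppose $\gamma$ has rational eigenvalues, all $\rho_k$ and $\sigma_k$ commute with $H$, and $\boldsymbol\rho$ is transversal. Thermal operations convert $\boldsymbol\rho$ to $\boldsymbol\sigma$ asymptotically catalytically if and only if*
$$
D_\alpha(\rho_k\|\gamma)\ge D_\alpha(\sigma_k\|\gamma),\qquad\|\rho_j^a\gamma^s\rho_k^b\|_{1/(a+b+s)}\le\|\sigma_j^a\gamma^s\sigma_k^b\|_{1/(a+b+s)}
$$
*for all $k$, all $j<k$, and all $\alpha>0$, $0<a,b\le\frac12$, $s\ge0$. For Gibbs-preserving covariant channels the same holds with $s$ restricted to $a+b+s\le1$.*

*Proof.* We use the Gibbs embedding of [11, 17]. Let $A_1,\dots,A_L$ be the energy eigenspaces, with energies $h_i$ shifted so that the Gibbs weights are $g_i=e^{-\beta h_i}$. Take a bath with levels $B_\nu$ labelled by $\nu\in\{0,\dots,K\}^L$. The level $B_\nu$ has energy $\sum\nu_ih_i$ and integer dimension $N_\nu=N_0\prod g_i^{-\nu_i}$. All levels then have the same Gibbs probability.

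For $\nu\in\{1,\dots,K\}^L$, the sector $\bigoplus_iA_i\otimes B_{\nu-e_i}$ has constant energy and dimension $N_\nu$. On it, $\rho_k\otimes\gamma_B$ restricts to $(K+1)^{-L}\iota_\nu(\rho_k)$, where
$$
\iota_\nu(X)=\bigoplus_iX|_{A_i}\otimes\frac{1}{g_iN_\nu}.
$$
The embedding preserves transversality. With $r=a+b+s$, it satisfies
$$
H_\alpha(\iota_\nu\rho_k)=\log N_\nu-D_\alpha(\rho_k\|\gamma),\qquad\|(\iota_\nu\rho_j)^a(\iota_\nu\rho_k)^b\|_{1/r}=N_\nu^s\,\|\rho_j^a\gamma^s\rho_k^b\|_{1/r}.
$$

For sufficiency, apply Theorem 10 in every sector, using the tensor product of all the catalysts, and do nothing outside the sectors. Sectorwise noisy operations combine to a thermal operation. Sectorwise unital channels combine to a Gibbs-preserving covariant channel. The catalyst is returned uncorrelated, and the sectors carry total probability $(K/(K+1))^L\to1$.

For necessity, compose a Gibbs-preserving channel with $\iota_\nu$ on the output and with the partial trace over the bath on the input. The result is unital, so Proposition 6 applies. For thermal operations, Proposition 5 gives the remaining values of $s$. ∎

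## 5. Conclusion

Rényi entropies and one three-parameter family of pairwise overlaps determine the closure of catalytic doubly stochastic majorization for arbitrary tuples of quantum states. The Schatten exponent $p=1$ separates the constraints that follow from preserving equilibrium from those that require a unitary interaction with a bath. The latter give additive second laws that the usual axioms of quantum thermodynamics miss.

Two limitations should be stated. The exact large-sample theorem applies only to transversal inputs. For intersecting supports further monotones are needed, as the commuting case [1] already shows. Also, for a single state with energy coherence we have proved that the laws (12) are necessary, but we do not claim that they are sufficient.

## Appendix A. Majorization with multiplicative errors

The following is a robust form of Jensen's large-sample theorem [10]. Its proof uses the method of types [28].

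**Lemma 16.** *Let $H_\alpha(\rho)<H_\alpha(\sigma)$ for all $\alpha\in[0,\infty]$, and fix $C\in\mathbb N$. For all large $n$ and all $M\in\mathbb N$, put*
$$
X=\rho^{\otimes n}\otimes\frac{1_{CM}}{CM},\qquad Z=\sigma^{\otimes n}\otimes\frac{1_M}M .
$$
*If $\frac12X\le G\le X$, $\frac12Z\le Y\le Z$ and $\operatorname{tr}G=\operatorname{tr}Y$, then $G$ majorizes $Y$.*

*Proof.* Put $e_G(t)=\operatorname{tr}(G-t)_+$ and $\mu_G(t)=\operatorname{tr}\min(G,t)$. Both increase with $G$, and they sum to $\operatorname{tr}G$. With $R=\rho^{\otimes n}$ and $S=\sigma^{\otimes n}$,
$$
e_G(t/M)\ge\tfrac12e_R(2Ct),\quad e_Y(t/M)\le e_S(t),\quad\mu_G(t/M)\le C\mu_R(t),\quad\mu_Y(t/M)\ge\tfrac12\mu_S(t).
$$
It therefore suffices to show, for every $t=e^{-n\theta}$, that
$$
\mu_S(t)\ge2C\mu_R(t)\qquad\text{or}\qquad e_R(2Ct)\ge2e_S(t).
$$
Choose $\delta>0$ with $H_\alpha(\rho)+3\delta\le H_\alpha(\sigma)$ for all $\alpha$. Write $h=H_1(\rho)$, and let $p,q$ be the vectors of nonzero eigenvalues of $\rho,\sigma$. All $o(n)$ terms below are uniform in $\theta$.

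*Case $\theta\ge h+\delta$.* Let $\varphi(\theta)=\max_{0\le\alpha\le1}(1-\alpha)(\theta-H_\alpha(\rho))$. This function is convex, with $\varphi(h)=0<\varphi(h+\delta)$. The bound $\min(x,t)\le x^\alpha t^{1-\alpha}$ gives $\mu_R(t)\le e^{-n\varphi(\theta)}$.

Keeping one type class and using the minimax theorem,
$$
\tfrac1n\log\mu_S(t)+o(1)\ge\max_\nu\min\{-D(\nu\|q),H(\nu)-\theta\}=-\max_{0\le\alpha\le1}(1-\alpha)(\theta-H_\alpha(\sigma))\ge-\varphi(\theta-\delta).
$$
By convexity, $\varphi(\theta)-\varphi(\theta-\delta)\ge\varphi(h+\delta)>0$. The first alternative follows.

*Case $\theta<h+\delta$.* If $\theta\le H_\infty(\sigma)$, then $e_S(t)=0$ and we are done. So assume $\theta-3\delta>H_\infty(\rho)$. Let $\chi(\theta)=\sup_{\alpha\ge1}(\alpha-1)(H_\alpha(\rho)-\theta)$. This function is convex, finite above $H_\infty(\rho)$, positive below $h$, and zero at $h$. The bound $(x-t)_+\le x^\alpha t^{1-\alpha}$ gives $e_S(t)\le e^{-n\chi(\theta-3\delta)}$.

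By Lagrange duality,
$$
\chi(\theta-\delta)=\min\Big\{D(\nu\|p):-\sum_i\nu_i\log p_i\le\theta-\delta\Big\}.
$$
A type closest to the minimizer has eigenvalue at least $4Ct$ for large $n$. Hence $e_R(2Ct)\ge e^{-n\chi(\theta-\delta)-o(n)}$. By convexity, $\chi(\theta-3\delta)-\chi(\theta-\delta)\ge\chi(h-2\delta)>0$. The second alternative follows. ∎
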